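# On the specialization of R-equivalence for torsors under a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a henselian valued field and a finite group of arbitrary order, we construct a specialization map on R-equivalence classes of torsors. Outside Wang's special case, it classifies the tamely ramified torsors. It classifies all torsors in equal characteristic, over perfectoid fields, and for groups of order not divisible by $p^3$, where $p$ is the residue characteristic. The exponent 3 is optimal. These results extend a theorem of Moret-Bailly on groups of order prime to $p$.

*AMS classification:* 12G05, 14G20, 14G22.

## 1. Introduction

**1.1. R-equivalence.** Let $G$ be a finite étale group scheme over a field $F$. Two $G$-torsors are *elementarily R-equivalent* if they are fibres, at rational points, of one torsor over an open subset of $\mathbb P^1_F$. We write $\sim$ for the equivalence relation this generates, and put
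$$\mathcal R(F,G)=H^1(F,G)/\!\sim .$$
We call $G$ *R-trivial over $F$* if this set has one element.

Extending a theorem of Gille on local fields [Gi], Moret-Bailly proved the following [MB, 1.5]. Let $K$ be a henselian discretely valued field with residue field $k$, and let $G$ be a constant group of order invertible in $k$. If $G$ is R-trivial over $k$, then it is R-trivial over $K$. Here we compare the sets $\mathcal R(K,G)$ and $\mathcal R(k,G)$ themselves, and we allow wild ramification.

**1.2. Notation.** Let $\Lambda$ be a henselian valuation ring of any rank, with fraction field $K$, valuation $v$, and residue field $k$ of characteristic exponent $p$. Let $G$ be a finite étale $\Lambda$-group scheme, for instance a constant one.

A $G_k$-torsor $x$ lifts uniquely to $\Lambda$. We denote the generic fibre of the lift by $\tilde x$, and call it *unramified*. A torsor over $K$ is *tame* if a tamely ramified extension trivializes it.

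We use the following form of the condition in [MB, 2.3]. It is empty unless $\operatorname{char}K=0$ and $p=2$.

> **(Cyc)** If $\operatorname{char}K=0$ and $p=2$, then $K(\mu_{2^n})/K$ is cyclic, where $2^n$ is the largest order of a 2-element of $G(\overline K)$.

**1.3. Theorem.** *Keep the notation of 1.2.*

*(i) There is a surjection $\mathrm{sp}:\mathcal R(K,G)\to\mathcal R(k,G)$, compatible with extensions of valued fields, which sends the class of $\tilde x$ to that of $x$.*

*(ii) Under* (Cyc)*, two tame torsors are R-equivalent if and only if they have the same image under $\mathrm{sp}$.*

**1.4. Remarks on the hypotheses.**

**1.4.1.** If $|G|$ is invertible in $k$, all torsors are tame, so $\mathrm{sp}$ is bijective. This contains Moret-Bailly's theorem. By (i), its converse holds for every $G$. Part (ii) replaces the hypothesis on $|G|$ in the lifting lemma [MB, 3.4] by (Cyc).

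**1.4.2.** Condition (Cyc) cannot be omitted. Colliot-Thélène observed that the unramified extension of degree 8 of $\mathbb Q_2$ is a $\mathbb Z/8$-torsor not R-equivalent to the trivial one ([CT], see [MB, 1.5.2]).

For wildly ramified torsors we have the following result.

**1.5. Theorem.** *The map $\mathrm{sp}:\mathcal R(K,G)\to\mathcal R(k,G)$ is bijective in each of the following cases:*

*(i) $K$ and $k$ have the same characteristic;*

*(ii) $p^3$ does not divide $|G|$; or $G$ is constant with abelian Sylow $p$-subgroups and* (Cyc) *holds;*

*(iii) $v$ has rank one and the completion of $K$ is perfectoid;*

*(iv) $v$ is discrete of mixed characteristic with absolute ramification index $e$, the field $k$ is perfect, and $G(\overline K)$ has no element of order $(p-1)/\gcd(p-1,e)$;*

*(v) $v$ is discrete, $k$ has no finite extension of degree divisible by $p$, and* (Cyc) *holds.*

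For example, (iv) covers all groups of odd order over $W(k)[1/p]$, for $p$ odd and any perfect field $k$.

**1.5.1. Corollary.** *Let $K$ be a higher local field whose last residue field is finite of characteristic $p$. A finite constant group $G$ is R-trivial over $K$ if $\operatorname{char}K=p$ or if $p^3\nmid|G|$.*

This follows by applying 1.5 to the composite valuation, since constant groups are R-trivial over finite fields [MB, 2.5].

**1.5.2. Corollary.** *Let $G$ be any finite constant group.*

*(a) For a perfectoid field $K$ with tilt $K^\flat$, one has $\mathcal R(K,G)\cong\mathcal R(K^\flat,G)$.*

*(b) Suppose that $v$ is discrete with uniformizer $\pi$ and that $k$ is perfect. Two torsors have the same specialization if and only if they become R-equivalent over $K(\pi^{1/p^n})$ for some $n$.*

For (b), apply (i) or (iii) to $K(\pi^{1/p^\infty})$.

The numerical condition in (ii) and the condition on $k$ in (v) are sharp.

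**1.6. Theorem.** *(a) Suppose that $v$ is discrete of mixed characteristic and that $k$ has a finite extension of degree divisible by $p$. Then there are a finite extension $L$ of $K(\mu_{2p})$ and a constant $p$-group that is R-trivial over the residue field of $L$ but not over $L$.*

*(b) For every prime $p$, there are a complete discrete valuation ring $\Lambda$ of residue characteristic $p$ and a finite étale $\Lambda$-group of order $p^3$ that is R-trivial over $k$ but not over $K$.*

**1.6.1. Remark.** Suppose that $v$ is discrete and $p>1$, with $\sqrt{-1}\in K$ if $p=2$. By 1.5 and 1.6, *Moret-Bailly's theorem holds for all finite groups over all finite extensions of $K$ if and only if $\mathrm{cd}_pK\le1$.* We have not settled whether the restriction on $G$ in 1.5(iv) can be dropped when $p-1\nmid e$, nor whether (Cyc) is needed in 1.5(v).

**1.7. Related work.** Kollár [Ko] proved that specialization is bijective for smooth proper separably rationally connected families over a henselian discrete valuation ring. For points of reductive groups, see [Če, 2.4]. Over $k(\!(t)\!)$, the Katz–Gabber extension [Ka] already connects any torsor to a constant one. For commutative Galois modules, the role of the condition $\mathrm{cd}_p\le1$ is discussed in [DC].

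Our dévissage of inertia is that of [Gi] and [MB]. The gluing in §5 refines Harbater's patching [Ha]. The idea of lifting a wild cover over an affinoid and then filling in the missing discs is Garuti's [Ga]; here we must do so without extending $K$.

**1.8. Plan.** After some elementary criteria (§2), we construct $\mathrm{sp}$ in §3. In §4 we deduce 1.3(ii) and 1.5 from two propositions, one on lifting and one on $p$-groups. These are proved in §6 and §7, using the gluing results of §5. Theorem 1.6 is proved in §8.

## 2. R-equivalence: elementary criteria

The groups under which we take torsors are finite étale group schemes. We write $1$ for the trivial torsor.

**2.1. Formal properties.** We use the following facts freely.

(a) R-equivalence is preserved by field extensions, by morphisms of groups, and by the twisting bijections $H^1(F,G)\cong H^1(F,{}_XG)$. Hence, if $N$ is normal in $G$ and ${}_XN$ is R-trivial, every torsor with the same image as $X$ in $H^1(F,G/N)$ is R-equivalent to $X$.

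(b) The rational fibres of a torsor over an open subset of $\mathbb A^n_F$ are R-equivalent.

(c) The functor $\mathcal R(-,G)$ commutes with filtered unions of fields. It is unchanged by purely inseparable extensions, by topological invariance of the étale site.

(d) It is also unchanged by completing a henselian field $F$ of rank one and characteristic 0. Indeed, the Galois group is unchanged. A chain of equivalences over $\widehat F$ spreads out over a smooth $F$-variety with an $\widehat F$-point, and such a variety has an $F$-point by Hensel's lemma.

**2.2. Lemma.** *Let $F$ have characteristic $p>0$. Let $U\subset\mathbb P^1_F$ be affine open, let $H\to\overline H$ be a surjection of $p$-groups over $F$, and let $\overline T$ be an $\overline H$-torsor on $U$. Then $\overline T$ lifts to an $H$-torsor, and one may prescribe the lifts of two rational fibres.*

*Proof.* Filtering the kernel, we may assume that it is a central subgroup $Z$ killed by $p$. In the Artin–Schreier sequence
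$$0\to Z\to Z\otimes\mathcal O\to Z\otimes\mathcal O\to0,$$
the sheaf $Z\otimes\mathcal O$ is a vector bundle. So $H^2(U,Z)=0$, and the evaluation map $H^1(U,Z)\to H^1(F,Z)^2$ is onto. The first fact gives a lift, and the second lets us adjust its fibres. ∎

**2.3. Lemma.** *A $p$-group $H$ over $F$ is R-trivial in each of these cases:*

*(i) $\operatorname{char}F=p$;*

*(ii) $\operatorname{char}F=0$, $H$ is commutative, and $\mathrm{cd}_pF\le1$;*

*(iii) $\operatorname{char}F=0$, $H$ is commutative, and its Cartier dual is split by a Galois extension with cyclic Sylow $p$-subgroups.*

*Proof.* Case (i) is 2.2 with $\overline H=1$.

For the others we follow [MB, 2.4]. By [CS2, 1.3] there is an exact sequence $1\to H\to S\to E\to1$, with $E$ a quasi-trivial torus and $S$ a flasque torus split by the splitting field of the dual of $H$. By 2.1(b), it suffices that $H^1(F,S)$ have no $p$-torsion.

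In case (ii), this group has finite exponent and is $p$-divisible, because $H^2(F,S[p])=0$. In case (iii), restrict to the fixed field of a Sylow $p$-subgroup. A flasque torus split by a cyclic extension has trivial $H^1$ [CS1, Cor. 3]. ∎

**2.4. Inertial groups.** Over a field of characteristic $0$ or $p$, or over $\Lambda$, call a group *inertial* if it has the form $J=P\rtimes D$, where $P$ is a $p$-group and $D$ is a product of groups $\mu_m$ with $m$ prime to $p$.

Let $X$ be a $J$-torsor over such a field, and let $Y$ be its image under $J\to D\subset J$. Kummer theory gives $Y\sim1$. After twisting by $Y$, the torsor $X$ is induced from a ${}_YP$-torsor, which we call a *wild part* of $X$. If a wild part is R-equivalent to $1$, then so is $X$. In particular, inertial groups over $k$ are R-trivial.

## 3. Specialization: proof of Theorem 1.3(i)

**3.1. Notation.** Let $W\subset I\subset\mathrm{Gal}_K$ be the wild inertia and inertia groups. The group $I/W$ is abelian of order prime to $p$, and $\mathrm{Gal}_k$ acts on it by the cyclotomic character.

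Both maps $\mathrm{Gal}_K\to\mathrm{Gal}_K/W\to\mathrm{Gal}_k$ have sections (cf. [KPR]). For the first, $W$ is a pro-$p$-group and the quotient has $\mathrm{cd}_p\le1$. For the second, take a maximal tame extension with residue field $k$. Its value group is divisible by all integers prime to $p$, so it has no tame inertia. We may therefore write
$$\mathrm{Gal}_K=W\rtimes(I'\rtimes\Sigma),\qquad I'\cong I/W,\quad\Sigma\cong\mathrm{Gal}_k .$$

Let $C$ be a $G$-torsor over $\Lambda$, and let $J\subset{}_CG$ be an inertial $\Lambda$-subgroup. A torsor $X$ over a field above $\Lambda$ is *of type $(C,J)$* if $\underline{\mathrm{Isom}}(C,X)$ is induced from a $J$-torsor. Equivalently, the finite étale scheme $\underline{\mathrm{Isom}}(C,X)/J$ has a rational point.

**3.2. Lemma.** *Every $G$-torsor $X$ over $K$ has a type $(C,P\rtimes D)$, with $P=1$ if $X$ is tame.*

*Proof.* Let $\rho$ be a cocycle for $X$. It is a homomorphism on $I$. Let $C$ be defined by $\rho|_\Sigma$, and put $P=\rho(W)$ and $D=\rho(I')$. For $i\in I$ and $\sigma\in\Sigma$,
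$$\rho(\sigma i\sigma^{-1})=\rho(\sigma)\,{}^\sigma\!\rho(i)\,\rho(\sigma)^{-1},\qquad \rho(i\sigma)\rho(\sigma)^{-1}=\rho(i).$$
The first identity makes $P\rtimes D$ an inertial subgroup of ${}_CG$. The second shows that the twisted cocycle takes its values there. ∎

**3.3. Definition.** If $X$ is of type $(C,J)$, put $\mathrm{sp}(X)=[C_k]\in\mathcal R(k,G)$.

For any section $s:\mathrm{Gal}_k\to\mathrm{Gal}_K$, the torsor $s^*X$ over $k$ is of type $(C,J)$. Thus $\mathrm{sp}(X)=[s^*X]$ by 2.4, and this class depends neither on the type nor on $s$. The first description shows that $\mathrm{sp}$ commutes with extensions of henselian valued fields and that $\mathrm{sp}(\tilde x)=[x]$.

**3.4. Lemma.** *Suppose that $k$ is perfect. The specializations at $\tau=0$ and $\tau=\infty$ of a $G_k$-torsor $x$ over $k(\tau)$ are equal.*

*Proof.* Over the fixed field of a section, $x_{k(\!(\tau)\!)}$ becomes unramified. So it does over some finite totally ramified extension $k(\!(u)\!)$, given by $\tau=f_0(u)$. Choose $f_\infty\in k(\!(1/u)\!)$ in the same way at infinity.

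Take a nonconstant $\phi\in k(u)$ close to $f_0$ at $0$ and close to $f_\infty$ at $\infty$. By Krasner's lemma, $\phi^*x$ is unramified at $0$ and $\infty$, and its fibres there represent the two specializations. These fibres are R-equivalent. ∎

**3.5. Proof of 1.3(i).** Let $T$ be a torsor over $K(t)$, unramified at $0$ and $\infty$. We must show that $\mathrm{sp}\,T(0)=\mathrm{sp}\,T(\infty)$.

Replace $K$ by the perfect closure of the fixed field of $\Sigma$. This does not change $\mathcal R(k,G)$. Now $k$ is perfect and the value group $\Gamma$ is divisible.

For an initial segment $c$ of $\Gamma$, order $\Gamma\oplus\mathbb Z\epsilon$ so that $c=\{\gamma\in\Gamma:\gamma<\epsilon\}$. Define a valuation on $K(t)$ by
$$w_c\Big(\sum a_it^i\Big)=\min_i\,(v(a_i)+i\epsilon).$$
Its residue field is $k$. Let $\sigma(c)\in\mathcal R(k,G)$ be the specialization of $T$ over its henselization. Then $\sigma(\Gamma)=\mathrm{sp}\,T(0)$ and $\sigma(\emptyset)=\mathrm{sp}\,T(\infty)$.

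*The function $\sigma$ is locally constant on the closed subset of $\{0,1\}^\Gamma$ formed by the initial segments.* Over the henselization at $w_c$, the torsor $T$ has a type $(C,J)$. This type is defined over $\Lambda$, since the residue field is $k$.

By the usual description of henselizations, $\underline{\mathrm{Isom}}(C,T)/J$ has a point over a field $K(t)[Y]/(q)$, where $q$ is monic with $w_c$-integral coefficients and $w_c(q(0))>0=w_c(q'(0))$. These conditions involve only the position of $\epsilon$ relative to finitely many elements of $\Gamma$. For $c'$ near $c$, therefore, $q$ has a root in the henselization at $w_{c'}$, and $\sigma(c')=[C_k]$.

By compactness, there is a finite set $\Phi\subset\Gamma$ such that $\sigma(c)$ depends only on $c\cap\Phi$. It remains to compare the segments $(-\infty,\gamma]$ and $(-\infty,\gamma)$ for $\gamma\in\Phi$.

The Gauss valuation with $w(t)=\gamma$ has residue field $k(\tau)$. The two valuations in question are its composites with the places $\tau=0$ and $\tau=\infty$. Pull $T$ back to a torsor $x$ over $k(\tau)$ by a section. A composite of sections is a section, so the two values of $\sigma$ are the specializations of $x$ at $0$ and $\infty$. They agree by 3.4. ∎

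## 4. Dévissage: proof of Theorems 1.3(ii) and 1.5

In the next two propositions, $K$ is complete of rank one and mixed characteristic. Their proofs, and that of 5.3, do not depend on this section.

**4.1. Proposition.** *Assume that* (Cyc) *holds or that $K$ is perfectoid. If $x\sim y$ over $k$, then $\tilde x\sim\tilde y$ over $K$.*

**4.2. Proposition.** *A $p$-group $H$ over $K$ is R-trivial in each of these cases:*

*(a) $K$ is perfectoid;*

*(b) $v$ is discrete and $k$ has no finite extension of degree divisible by $p$;*

*(c) $v$ is discrete, $k$ is perfect, $K(\mu_p)/K$ is ramified, and inertia acts on $H$ through a $p$-group.*

We return to the notation of 1.2.

**4.3. Lemma.** *Under* (Cyc)*, $x\sim y$ implies $\tilde x\sim\tilde y$.*

*Proof.* In equal characteristic we may assume that $K$ is perfect. A maximal subfield of $\Lambda$ is then perfect, and maps onto $k$ by Hensel's lemma. So $x\mapsto\tilde x$ is an extension of scalars.

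In mixed characteristic put $\mathfrak p=\bigcap_np^n\Lambda$ and $\mathfrak q=\sqrt{p\Lambda}$. Lift successively along the henselian valuation rings $\Lambda/\mathfrak q$, $(\Lambda/\mathfrak p)_{\mathfrak q}$ and $\Lambda_{\mathfrak p}$. The first and the last have equal characteristic. The middle one has rank one and satisfies (Cyc), so 4.1 and 2.1(d) apply. ∎

**4.4. Proof of 1.3(ii) and 1.5.** A tame torsor is R-equivalent to an unramified one, by 3.2 and 2.4. With 4.3, this proves 1.3(ii).

In each case of 1.5, R-equivalence lifts by 4.3 or 4.1. Note that (Cyc) is automatic in (i), in (iv), and when $p^3\nmid|G|$. So it suffices to show that a torsor $X$ of type $(C,P\rtimes D)$ is R-equivalent to $C_K$. By 2.4, this holds if the group $H={}_YP$ is R-trivial. Cases (i), (iii) and (v) now follow from 2.3(i), 4.2(a) and 4.2(b).

In case (ii), we may assume $\operatorname{char}K=0$ and apply 2.3(iii). If $|H|$ divides $p^2$, then $H$ is commutative, and the automorphism group of its dual has cyclic Sylow $p$-subgroups. If $G$ is constant with abelian Sylow $p$-subgroups, then $\mathrm{Gal}_K$ acts on $H$ through $N_G(P)/C_G(P)$, which has order prime to $p$. The dual of $H$ is then split by the compositum of a Galois extension of degree prime to $p$ and a cyclic cyclotomic extension.

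In case (iv), $D=\mu_m$ is cyclic. By hypothesis, $m$ is not divisible by $(p-1)/\gcd(p-1,e)$, which is the ramification index of $K(\mu_p)/K$. Let $\pi$ be a uniformizer. Give $K(\tau)$ the Gauss valuation, and let $L$ be the henselization of
$$K(\tau^{1/p^\infty},z),\qquad z^m=\pi\tau .$$
This field is discretely valued with perfect residue field, and $e(L/K)=m$. So $Y_L$ and $H_L$ are unramified, while $L(\mu_p)/L$ is ramified. By 4.2(c), $X_L\sim C_L$.

The equivalence already holds over the henselization of some $K(\tau^{1/p^j},z)$. Choose $a,b$ with $am+bp^j=1$. This field is then $K(t)$ with $t=z^b\tau^{a/p^j}$, and it carries the Gauss norm of radius $|\pi|^{b/m}$. Corollary 5.3 gives $X\sim C_K$. ∎

## 5. Gluing and R-equivalence

**5.1. Notation.** In §§5–7, $K$ is complete of rank one and mixed characteristic. In this section $G$ need only be defined over $K$.

A *$G$-cover* of an open subset of the Berkovich line is a finite normal cover with a $G$-action which is a torsor outside a discrete set of rigid points. At a point $\xi$ of type 2 or 3, the local ring $\mathcal O_\xi$ is a henselian field, dense in the completed residue field. Germs of $G$-covers at $\xi$ are the same as torsors over $\mathcal O_\xi$ [Be, 2.3.3, 3.4.1].

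**5.2. Proposition.** *Let $f\in K(t)$ be nonconstant, let $r>0$, and let $\Xi$ be the preimage under $f$ of the Gauss point of radius $r$. Let $T^-$ and $T^+$ be $G$-covers of neighbourhoods of $\{|f|\le r\}$ and $\{|f|\ge r\}$. Suppose that their germs are R-equivalent over $\mathcal O_\xi$ for every $\xi\in\Xi$. Then some $G$-cover of $\mathbb P^1_K$ agrees with $T^-$ on $\{|f|\le r\}$ and with $T^+$ near the poles of $f$.*

*Proof.* The set $\Xi$ is finite. Spread the chains of equivalences over an affinoid neighbourhood $V$ of $\Xi$. We obtain torsors $T^-=T_0,T_1,\dots,T_n=T^+$ on $V$, and torsors $\mathcal T_j$ over $\mathcal O(V)[s,1/h_j]$ with fibres $T_{j-1}$ at $s=0$ and $T_j$ at $s=1$. Here $h_j(0)$ and $h_j(1)$ are units.

By Hensel's lemma there is $\varepsilon>0$ such that $\mathcal T_j$ is defined and isomorphic to $T_{j-1}$ on $V\times\{|s|\le\varepsilon\}$, and to $T_j$ on $V\times\{|s-1|\le\varepsilon\}$.

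The compact sets $\Xi\cup\{r<|f|\le r'\}$ shrink to $\Xi$ as $r'$ decreases to $r$. So one of them lies in $V$. Choose
$$r<r_0<r_0'<r_1<r_1'<\dots<r_n<r_n'<r'.$$
For each $j\ge1$, choose $c\in K^*$ and $m\ge1$ with $r'_{j-1}<|c|^{1/m}<r_j$. Put $s_j=g/(1+g)$, where $g=(f^m/c)^N$. For $N$ large,
$$|s_j|\le\varepsilon\ \text{ where } |f|\le r'_{j-1},\qquad |s_j-1|\le\varepsilon\ \text{ where } |f|\ge r_j .$$

Every connected component of $V_j=\{r_{j-1}\le|f|\le r_j'\}$ is mapped by $f$ onto the corresponding annulus. So $h_j(s_j)$ vanishes identically on none of them. Substituting $s=s_j$ in $\mathcal T_j$ and normalizing therefore gives a $G$-cover of $V_j$. It agrees with $T_{j-1}$ on $\{r_{j-1}<|f|<r'_{j-1}\}$ and with $T_j$ on $\{r_j<|f|<r_j'\}$.

Glue these covers along those open sets, together with $T^-$ on $\{|f|<r_0'\}$ and $T^+$ on $\{|f|>r_n\}$. There are no triple overlaps. The resulting cover is algebraic by GAGA. ∎

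Taking $f=t$ and constant covers gives the following.

**5.3. Corollary.** *Two torsors over $K$ are R-equivalent as soon as they are so over the henselization of $K(t)$ for a Gauss norm of some radius.* ∎

**5.4. Residue discs.** Let $U\subset\mathbb P^1_k$ be the complement of a nonempty finite étale subscheme. Let $\mathcal A$ be the ring obtained by henselizing $\mathbb P^1_\Lambda$ along $U$. Finite étale covers of $U$ lift uniquely to $\mathcal A$ [St, 09ZS].

For $d\notin U$, let $\mathcal B_d$ be the henselized local ring of $\mathbb P^1_\Lambda$ at $d$. Let $K_d$ be the henselization of $K(t)$ for the composite $w_d$ of the Gauss valuation with $\mathrm{ord}_d$. Both $\mathcal A$ and $\mathcal B_d$ map to $K_d$. We regard $K_d$ as a henselian field of rank one, for the Gauss valuation. Its residue field $k_d$ is the henselization of $k(t)$ at $d$.

When $k$ is perfect, a *Frobenius pullback* means pulling back all the data, including $U$ and $d$, by some map $t\mapsto t^{p^n}$. This does not change fibres at $0,1,\infty$. The union $K_d^\infty$ of the resulting fields $K_d$ is unramified over the Gauss henselization of $K(t^{1/p^\infty})$. It has the value group of $K$ and a perfect residue field. Its completion is perfectoid if $K$ is.

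**5.5. Corollary.** *Let $T$ be a $G$-torsor over $\mathcal A[1/p]$. Suppose that, for every $d\notin U$, it is R-equivalent over $K_d$ to a torsor defined over $\operatorname{Frac}\mathcal B_d$. Then its fibres at the rational points reducing into $U$ are R-equivalent.*

*Proof.* We may assume $\infty\in U$. Let $Q\in\Lambda[t]$ be a monic lift of the equation of the complement of $U$. Then $\{|Q|<1\}$ is the disjoint union of the residue discs $D_d$.

Elements of our three rings define analytic functions, compatibly with the maps between the rings:

- those of $\mathcal A$ on a neighbourhood of $\{|Q|\ge1\}$;
- those of $\mathcal B_d$ on $D_d$;
- those of $K_d$ on an annulus $D_d\cap\{|Q|>\rho\}$, for some $\rho<1$.

Indeed, a rational function $g$ with $w_d(g)\ge0$ (resp. $>0$) satisfies $|g|\le1$ (resp. $<1$) on such an annulus. Moreover, a polynomial $Y^n(Y-1)+\sum_{i\le n}a_iY^i$ with analytic coefficients has a unique analytic root with $|Y-1|<1$ on the open set where all $|a_i|<1$. The assertion therefore follows from the criterion [St, 09XI] for henselian pairs and the universal property of henselization.

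Now apply 5.2 to $f=1/Q$, with $r>1$ close to $1$. ∎

## 6. Lifting: proof of Proposition 4.1

**6.1. Lemma.** *Let $H$ be a $p$-group over $\Lambda$ satisfying* (Cyc)*. Then $\tilde a\sim1$ for every $H_k$-torsor $a$.*

*Proof.* We use induction on $|H|$, for all $K$ at once. Suppose $H\ne1$, and let $A$ be its Frattini quotient. Choose a finite Galois extension $k'/k$ splitting $H$, and a basis $h_1,\dots,h_r$ of $A(k')$. Enlarging $k'$, choose pairwise nonconjugate nonzero generators $e_1,\dots,e_r$ of $k'/k$. Let $d_i$ be the corresponding closed points, and let $U=\mathbb P^1_k\setminus\{d_1,\dots,d_r\}$.

Write $[c)$ for the Artin–Schreier class of $c$. Since $\mathrm{cd}_pk\le1$, corestriction is onto. So the image of $a$ in $H^1(k,A)$ is $\mathrm{cor}_{k'/k}\sum h_i\otimes[c_i)$ for some $c_i\in k'$.

Choose $f_i\in k'(t)$, regular outside $e_i$, with $f_i(0)=c_i$. Require also that $f_i$ vanish at $\infty$ and at all conjugates of $e_1,\dots,e_r$ other than $e_i$. Put
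$$\bar x=\mathrm{cor}_{k'/k}\sum_ih_i\otimes[f_i)\in H^1(U,A).$$
An Artin–Schreier class whose function vanishes at a point is trivial over the henselization there. Hence $\bar x=h_i\otimes[f_i)$ over $k_{d_i}$.

By 2.2, $\bar x$ lifts to an $H$-torsor $x$ on $U$ with $x(0)=a$ and $x(\infty)=1$. Let $T$ be the lift of $x$ to $\mathcal A$. Over $K_{d_i}$, it is induced from an unramified torsor under the constant group $H_i$, the preimage of $\langle h_i\rangle$ in $H$.

If $r\ge2$, then $H_i\ne H$, and this torsor is R-equivalent to $1$ by induction. If $r=1$, then $H_i$ is cyclic, and the same holds by 2.3(iii) and (Cyc). Corollary 5.5 gives $\tilde a=T(0)\sim T(\infty)=1$. ∎

**6.2. Proof of 4.1.** We may assume that $x$ and $y$ are the fibres at $0$ and $\infty$ of a torsor on an affine open $U\subset\mathbb P^1_k$. This torsor descends along the universal homeomorphisms $t\mapsto t^{p^n}$. So we may also assume that the complement of $U$ is étale over $k$. Let $T$ be the lift of the torsor to $\mathcal A$.

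Let $d\notin U$. By 3.2, the torsor over $k_d$ has a type, which is defined over $k(d)$. Lift this type to a pair $(C,J)$ over the unramified extension of $\Lambda$ with residue field $k(d)$. That extension is contained in $\mathcal B_d$.

Then $\underline{\mathrm{Isom}}(C,T_{K_d})$ is induced from an unramified $J$-torsor, which has an unramified wild part. Under (Cyc), 6.1 and 2.4 give $T\sim C$ over $K_d$.

If instead $K$ is perfectoid, then $T\sim C$ over $K_d^\infty$ by 4.2(a), which is proved independently below. Hence $T\sim C$ over $K_d$ after a Frobenius pullback. In both cases 5.5 applies. ∎

## 7. The case of $p$-groups: proof of Proposition 4.2

**7.1. A reduction for (a) and (b).** In these cases $\mathrm{cd}_pK\le1$. In (a) this follows by tilting [Sc, 3.7]. In (b) it follows from Lang's theorem for the maximal unramified extension $K_{\rm nr}$.

Let $Z$ be the $p$-torsion of the centre of $H$, and put $\overline H=H/Z$. Over any extension of $K$ with $\mathrm{cd}_p\le1$, every $\overline H$-torsor lifts to $H$, and any two lifts are R-equivalent by 2.3(ii). By induction on $|H|$, it therefore suffices to prove:

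$(*)$ *Any two rational fibres of an $\overline H$-torsor $\overline T$ on an open subset of $\mathbb P^1_K$ have R-equivalent lifts to $H$.*

**7.2. Perfectoid fields.** Put the two points at $0$ and $1$. Let $\overline T$ be defined outside a finite set $S$ containing $\infty$. Choose $f\in K(t)$ with simple poles exactly at $S$.

For large $r$, the set $\{|f|\ge r\}$ avoids $0$ and $1$. It is a disjoint union of discs $D_d$ over the fields $L=K(d)$, $d\in S$, with coordinate $s=1/f$. Since $\mathrm{Gal}_{L(\!(s)\!)}=\pi_1(\mathbb G_{m,L})$, we may also assume that $\overline T\cong s^*\overline T_d$ near $D_d$, for some torsor $\overline T_d$ on $\mathbb G_{m,L}$.

*Lifting near $d$.* As $H^2(L,Z)=0$, the obstruction to lifting $\overline T_d$ has the form $\chi\cup(s)$ with $\chi\in H^1(L,Z(-1))$. Choose a finite extension $M/L$ killing $\chi$, and consider
$$\nu:E=R_{M/L}\mathbb G_m\times\mathbb G_m\to\mathbb G_m,\qquad(y,z)\mapsto N_{M/L}(y)z^p .$$
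By the projection formula, $\nu$ kills the obstruction. So $\nu^*\overline T_d$ lifts to an $H$-torsor $T_d$ on $E$.

Let $F\supset L$ be perfectoid. Then $\nu$ is onto on $F$-points, because corestriction on $H^1(-,\mu_p)$ is onto when $\mathrm{cd}_pF\le1$. By 7.1 and 2.1(b), every lift of every $F$-fibre of $\overline T_d$ is thus R-equivalent to $T_d(1)_F$.

*Lifting away from $S$.* Fix $r'>r$ in $|K^*|$. The limit of the Frobenius pullbacks of the affinoid $\{|f|\le r'\}$ is affinoid perfectoid [Sc, 6.3]. Its finite étale covers correspond to those of its tilt, and they descend to a finite level [Sc, 7.5, 7.9]. On the spectrum of the tilted ring, $H^2(-,Z)=0$ as in 2.2. After a Frobenius pullback, therefore, $\overline T$ has a lift $T^-$ on $\{|f|\le r'\}$.

*Gluing.* Let $T^+$ be the constant cover $T_d(1)$ above a neighbourhood of each $D_d$. Let $\Xi_n$ be the finite set of 5.2 at level $n$ of the Frobenius tower.

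For any compatible sequence $\xi_n\in\Xi_n$, the henselian field $\bigcup_n\mathcal O_{\xi_n}$ has perfectoid completion [Sc, 6.7]. So $T^-\sim T^+$ over it, hence over some $\mathcal O_{\xi_n}$. By König's lemma, there is one $n$ for which this holds at every point of $\Xi_n$. Proposition 5.2 gives $T^-(0)\sim T^-(1)$, which proves (a). ∎

For (b) we need rational functions with highly ramified fibres.

**7.3. Lemma.** *Let $K=W(k)[1/p]$ with $k$ perfect. Let $M/K$ be finite Galois and let $S\subset\overline K^{\,*}$ be finite. There is $\phi\in K(t)$, fixing $0$ and $\infty$, such that $M\subset K_{\rm nr}(z)$ for every $z\in\phi^{-1}(S)$.*

*Proof.* Assume $M\ne K$. Write $M=K(\mu)$ with $|\mu|<1$, and let $q_\mu$ be the minimal polynomial of $\mu$. The function
$$\psi(w)=w/N_{M/K}(1-\mu w)$$
is an isometric analytic automorphism of the closed unit disc, and each of its poles generates $M$. By Krasner's lemma, there is $c\ge1$ such that $|\psi(w)|\le c$ for all $w\in\mathbb P^1(\overline K)$ with $M\not\subset K(w)$.

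Rescale $S$ and choose $0<\rho_0<\rho_1<1$ with $c\rho_0<|d|<\rho_1/c$ for all $d\in S$. Let $q_S\in W(k)[t]$ be the monic polynomial whose roots are the conjugates of the elements of $S$.

*Step 1: a solution on an annulus.* Let $C$ be the completed algebraic closure of $k(\!(y)\!)$, and put $\mathbf A=W(\mathcal O_C)$. The element $q_S([y])$ is *primitive*: its images in $\mathcal O_C$ and $W(\overline k)$ are nonzero. By Fargues–Fontaine [FF, §§2.2, 2.4], a primitive nonunit is a finite product of elements $\xi$ for which $\mathbf A[1/p]/(\xi)$ is an algebraically closed field.

So $\mathbf A[1/p]/(q_S([y]))$ is artinian with algebraically closed residue fields, and it contains a root of $q_\mu$. Thus, for some $j$,
$$q_\mu(a)=q_S([y])\,b,\qquad a,b\in p^{-j}\mathbf A. \tag{7.3.1}$$
Take $0<\varepsilon<\rho_0$, small in terms of $j$ and $q_\mu$. Take $N$ with $\max(|p|,\rho_1)^N\le\varepsilon$.

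By 3.1, every finite extension of $k(\!(y)\!)$ lies in a field $k'(\!(x)\!)$, with $k'/k$ finite and $k(\!(x)\!)$ finite over $k(\!(y)\!)$. Approximate finitely many Witt coordinates, and then replace $x$ by a $p$-power root. We obtain such $x$ and $k'$, and polynomials $f\in W(k)[t]$ and $g\in W(k')[t]$, with
$$[y]\equiv f([x]),\qquad p^ja\equiv g([x])\pmod{(p,[y])^N}.$$
Let $n=\mathrm{ord}_x(y)$, and let $V$ be the annulus $\rho_0\le|t|^n\le\rho_1$.

Let $z\in V(\overline K)$. A system of $p$-power roots of $z$ defines an embedding of $k(\!(x)\!)$ into the tilt of $\widehat{\overline K}$. Extend it to $C$. Fontaine's map then gives a $W(k)$-algebra map $\theta:\mathbf A\to\mathcal O_{\widehat{\overline K}}$ with $\theta[x]=z$ and $|\theta[y]|=|z|^n$. Since $|f(z)-\theta[y]|\le\varepsilon$, we have $|f(z)|=|z|^n$.

If $|q_S(f(z))|\le\varepsilon$, then (7.3.1) gives $|q_\mu(\theta a)|\le|p|^{-j}\varepsilon$. Also, $\theta a$ lies within $|p|^{-j}\varepsilon$ of an element of $K_{\rm nr}(z)$. By Krasner's lemma and the choice of $\varepsilon$,
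$$z\in V,\quad|q_S(f(z))|\le\varepsilon\quad\Longrightarrow\quad M\subset K_{\rm nr}(z). \tag{7.3.2}$$

*Step 2: the two remaining discs.* Separating the inner and outer roots of $f$, write $f=t^nu_-u_+$. Here $u_-\in K[1/t]$ has absolute value $1$ on the disc $|t|^n\ge\rho_0$, and $u_+\in K[t]$ has absolute value $1$ on the disc $|t|^n\le\rho_1$.

On these discs, approximate $\psi^{-1}(u_-)$ by $v_-\in K[1/t]$ and $\psi^{-1}(1/u_+)$ by $v_+\in K[t]$, both within $\varepsilon$. Put
$$\phi=t^n\,\psi(v_-)/\psi(v_+).$$
This function fixes $0$ and $\infty$, and $|\phi-f|\le\varepsilon$ on $V$.

Suppose that $M\not\subset K_{\rm nr}(z)$. If $|z|^n<\rho_0$, then $|\phi(z)|\le c\rho_0$. If $|z|^n>\rho_1$, then $|\phi(z)|\ge\rho_1/c$. If $z\in V$, then $q_S(\phi(z))\ne0$ by (7.3.2). In each case $\phi(z)\notin S$. ∎

**7.4. Proof of (b).** Put the two points of $(*)$ at $0$ and $\infty$. The obstruction $\alpha\in H^2(K(t),Z)$ to lifting $\overline T$ has residues $\chi_d\in H^1(K(d),Z(-1))$ at a finite set $S$ of points of $\mathbb G_m$.

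Apply 7.3 to the geometric points of $S$ and to a field $M$ that contains $K$ and all $K(d)$ and kills all $\chi_d$. The residue of $\phi^*\alpha$ at any point $z$ then dies in $K_{\rm nr}(z)$. This extension of $K(z)$ has degree prime to $p$, so the residue is zero.

By Faddeev's exact sequence, $\phi^*\alpha$ comes from $H^2(K,Z)=0$. Hence $\phi^*\overline T$ lifts to $H$. The inertia groups of a lift at $0$ and $\infty$ lie in $Z$, so they disappear after pulling back by $t\mapsto t^p$. This proves $(*)$. ∎

**7.5. Preliminaries for (c).** Now $v$ is discrete, $k$ is perfect, and $K(\mu_p)/K$ is ramified. In particular $p$ is odd.

Call a $p$-group *admissible* if inertia acts on it through a $p$-group. This property passes to subquotients and inner twists. An admissible group has a central series whose quotients are unramified and killed by $p$.

**7.5.1. Lemma.** *Let $Z$ be commutative and admissible. Then $H^2(K,Z)=0$. For $\mathcal S=\mathcal A$ or $\mathcal B_d$, every class in $H^2(\mathcal S[1/p],Z)$ dies after a Frobenius pullback.*

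*Proof.* We treat $\mathcal S=\Lambda$ at the same time. By restriction to an unramified extension of degree prime to $p$, and by dévissage, we may assume that $Z=\mathbb Z/p$ and that $K'=K(\mu_p)$ is totally ramified over $K$. Let $\Delta\ne1$ be its Galois group. Put $\mathcal S'=\mathcal S\otimes_\Lambda\mathcal O_{K'}$, and let $\overline{\mathcal S}$ be its reduced special fibre.

The group to be killed is an eigenspace of $H^2(\mathcal S'[1/p],\mu_p)$ for a nontrivial character of $\Delta$. By the Kummer sequence, it suffices that $\Delta$ act trivially, in the Frobenius limit, on $\mathrm{Pic}$ and on $\mathrm{Br}[p]$. For the first, $\mathrm{Pic}\,\mathcal S'[1/p]=\mathrm{Pic}\,\mathcal S'=\mathrm{Pic}\,\overline{\mathcal S}$.

Let $\beta\in\mathrm{Br}(\mathcal S'[1/p])[p]$ and $\sigma\in\Delta$. In the limit, the henselization of $\operatorname{Frac}\mathcal S'$ along the special fibre is discretely valued with perfect residue field. Its $p$-torsion Brauer classes are detected by their residues, on which $\Delta$ acts trivially. So $\sigma\beta-\beta$ vanishes over this henselization at some finite level.

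By purity for regular rings of dimension at most 2, $\sigma\beta-\beta$ then lies in $\mathrm{Br}\,\mathcal S'=\mathrm{Br}\,\overline{\mathcal S}$. It vanishes at the generic point of the regular ring $\overline{\mathcal S}$, so it is zero. ∎

**7.5.2. Lemma.** *Let $Z$ be admissible, commutative and killed by $p$. Let $M_0/K$ be a finite Galois extension splitting $Z$ whose inertia group is a $p$-group, and put $M=M_0(\mu_p)$. Then $H^1(K,Z)$ is generated by the classes $\mathrm{cor}_{M/K}(h\otimes u)$, with $h\in Z(-1)$ and $u$ a principal unit of $M$.*

*Proof.* The kernel of $\mathrm{Ind}_{M_0}^KZ\to Z$ is admissible. By 7.5.1, corestriction from $M_0$ is therefore onto.

A class over $M_0$ is a multiple of the corestriction of its restriction to $M$. That restriction is an invariant element of $Z(-1)\otimes M^*$. Its valuation is an invariant element of $Z(-1)$, hence zero. Finally, as $k$ is perfect, every unit is a principal unit times a $p$-th power. ∎

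**7.6. Proof of (c).** We remove one cyclic quotient at a time, as in [HW], and we control the branch point by a condition of Scholz–Reichardt type. The induction is on $|H|$, for all $K$ at once.

Let $a$ be an $H$-torsor and let $n$ be the exponent of $H$. Choose $M=M_0(\mu_p)$ as in 7.5.2, with $H$ split over $M_0$ and $\mu_n\subset M$.

*Step 1: reduction to $M/K$ totally ramified.* Take $U=\mathbb P^1_k\setminus\{d\}$, where $d\ne0,1$ and $k(d)$ contains the residue field of $M$.

After a Frobenius pullback, there is an $H$-torsor $T$ over $\mathcal A[1/p]$ with $T(0)=1$ and $T(1)=a$. To construct it, go through a central series of $H$. Lemma 7.5.1 provides the lifts. By 7.5.2, their fibres can be adjusted by classes $\mathrm{cor}(h\otimes(1+(u-1)f))$, where $f\in\mathcal A$ takes the values $(0,1)$ or $(1,0)$ at the two points.

By 5.5, it now suffices to prove that $H$ is R-trivial over the completion of $K_d^\infty$. Over that field, $M$ generates a totally ramified extension.

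*Step 2: the cyclic quotient.* Assume that $M/K$ is totally ramified. Then $H$ has a central series with constant quotients $\mathbb Z/p$. Choose a surjection $H\to\mathbb Z/p$. By induction and 2.1(a), two $H$-torsors with the same image under it are R-equivalent, both over $K$ and over the fields $K_d^\infty$.

Write the image of $a$ as $\mathrm{cor}_{M/K}(h\otimes u)$, with $h\ne0$ and $u$ a principal unit. Let $\varpi$ be a uniformizer of $M$, and put
$$g=1+(u-1)t+\varpi t(t-1),\qquad\theta=\mathrm{cor}_{M/K}(h\otimes g).$$

Take $U=\mathbb A^1_k$, $d=\infty$ and $\mathcal B=\mathcal B_d$. The class $\theta$ is defined over $\mathcal A[1/p]$. After a Frobenius pullback it lifts to an $H$-torsor $T$ there, by 7.5.1. Then $T(0)\sim1$ and $T(1)\sim a$.

It remains to lift $\theta$ to $H$ over $\operatorname{Frac}\mathcal B$, after a Frobenius pullback. Any such lift is R-equivalent to $T$ over $K_d^\infty$, so 5.5 will finish the proof.

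*Step 3: lifting on the residue disc.* Put $s=1/t$. The polynomial $s^2g=s^2+(u-1-\varpi)s+\varpi$ is Eisenstein over $M$, and it stays so under Frobenius pullbacks. A root $\delta$ is a uniformizer of $N=M(\delta)$. Hence $N=K(\delta)$ and $\mathcal O_N=\Lambda[\delta]$.

It follows that $\theta$ is ramified on $\operatorname{Spec}\mathcal B[1/p]$ exactly at the closed point $\delta$. Write the completion there as $N(\!(z)\!)$, with $z$ chosen so that $\theta$ is a multiple of the Kummer class of $z$.

Call a lift of $\theta$ to a quotient $\overline H$ of $H$ *good* if it is unramified on $\operatorname{Spec}\mathcal B[1/p]\setminus\{\delta\}$ and if, over $N(\!(z)\!)$, it is the image of the Kummer class of $z$ under a homomorphism $\mu_n\to\overline H$. Frobenius pullbacks are étale at $\delta$, so they preserve this property. We show that a good lift extends to a good lift through each further central step $\mathbb Z/p$.

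The homomorphism from $\mu_n$ lifts, because $H$ and $\mu_n$ are constant over $N$. So the obstruction has no residue at $\delta$, and it comes from $H^2(\mathcal B[1/p],\mathbb Z/p)$. By 7.5.1 we obtain a lift, unramified outside $\delta$. Over $N(\!(z)\!)$, it differs from one of the required form by a class $h\otimes w$ with $w\in N^*$. We must realize this class as the value at $\delta$ of an element of $H^1(\mathcal B[1/p],\mathbb Z/p)$.

Expand $w$ in powers of $\delta$ with Teichmüller coefficients. This shows that, after one more pullback, we may assume $w\equiv1\pmod p$. Choose $\lambda\in K(\mu_p)$ with $\lambda^{p-1}=-p$. Since $p$ is odd, $w=\exp(\lambda b(\delta))$ for some $b\in s\Lambda[s]$.

Let $w_0$ be a long truncation of the series $\exp(\lambda b)$. It is a unit of $\mathcal B\otimes\mathcal O_{K(\mu_p)}$. The Galois group acts on $h$ and $\lambda$ by inverse characters. Therefore $\mathrm{cor}_{K(\mu_p)/K}(h\otimes w_0)$ takes the value $[K(\mu_p):K]\,h\otimes w$ at $\delta$. The degree is prime to $p$, so we are done. ∎

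## 8. Counterexamples: proof of Theorem 1.6

We use a variant of Bogomolov's criterion [Bo].

**8.1. Lemma.** *Let $L$ have characteristic $0$. Let $\beta$ assign a Brauer class to each $G$-torsor over an $L$-scheme, compatibly with pullback. Suppose that $\beta$ vanishes over $L'(\!(s)\!)$ whenever $L'/L$ is algebraic with procyclic absolute Galois group. Then $\beta$ is constant on R-equivalence classes over $L$.*

*Proof.* Let $T$ be a torsor on an open subset of $\mathbb P^1_L$. Each residue of $\beta(T)$ is a character that vanishes on all procyclic subgroups, so it is zero. Hence $\beta(T)\in\mathrm{Br}\,\mathbb P^1_L=\mathrm{Br}\,L$. ∎

**8.2. Proof of 1.6(a).** Either $k$ is imperfect, or the Sylow $p$-subgroups of $\mathrm{Gal}_k$ are nontrivial, hence infinite. So some finite extension $L$ of $K(\mu_{2p})$ has an extension $L(u^{1/p})$ of residue degree $p$. A uniformizer $\pi$ of $L$ is not a norm from it. Thus $(u,\pi)\ne0$ in $\mathrm{Br}\,L$.

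This symbol comes from a class $\beta\in H^2(\Pi,\mathbb F_p)$, where $\Pi$ is the maximal pro-$p$ quotient of $\mathrm{Gal}_L$.

*The class $\beta$ vanishes on every closed subgroup $\Delta\subset\Pi$ generated by two elements.* Let $N$ be the fixed field of $\Delta$. Then $\dim N^*/N^{*p}\le2$, and $H^2(\Delta,\mathbb F_p)$ injects into $\mathrm{Br}\,N$.

The valuation of $N$ is not discrete. Otherwise, take a uniformizer $\varpi$. The elements $\varpi$, $1+\varpi$ and $1+\varpi^i$ would be independent modulo $p$-th powers, where $i=2$ for odd $p$ and $i=3$ for $p=2$. Indeed, $\mu_{2p}\subset N$ gives $i<p\,v_N(p)/(p-1)$.

For $x\in\mathcal O_N$, put
$$\kappa(x)=\min\Big(v(p),\ \sup_{z\in\mathcal O_N}v(x-z^p)\Big).$$
On units, $\kappa$ depends only on the class modulo $p$-th powers, so it takes finitely many values. On the other hand, for $v(c)>0$,
$$\kappa(1+c^px)=\min\big(v(p),\,pv(c)+\kappa(x)\big).$$
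As the value group is dense, this forces $\kappa(x)=v(p)$ for all $x$. By successive approximation, Frobenius is onto on $\mathcal O_N/p$. So $\widehat N$ is perfectoid and $\mathrm{Br}(N)[p]=0$, which proves the assertion.

Now descend $\beta$ to a finite quotient of $\Pi$, and inflate it to all larger finite quotients. On one of these, say $G$, it vanishes on every subgroup generated by two elements. Otherwise the offending pairs of elements would form an inverse system of nonempty finite sets, and a point of the limit would contradict the assertion.

The Galois groups of the fields $L'(\!(s)\!)$ in 8.1 have two generators. So $\beta$ is an invariant of R-equivalence on $H^1(L,G)$. It separates the torsor $\Pi\to G$ from the trivial one. Over the residue field of $L$, the group $G$ is R-trivial by 2.3(i). ∎

**8.3. Proof of 1.6(b).** For $p=2$, use 1.4.2. For odd $p$, put $N=\mathbb F_p[x]/(x^3)$. Let $\Delta=1+xN\cong(\mathbb Z/p)^2$ act on $N$ by multiplication.

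Choose a homomorphism $\ell:\Delta\to\mathbb F_p$ with $\ell(1+x^2)\ne0$, and consider the cocycle $c(\sigma)=\ell(\sigma)x^2$. Its class is trivial on every cyclic subgroup, since $x^2\in(\sigma-1)N$ for $\sigma\ne1$. It is not a coboundary: if $c(\sigma)=(\sigma-1)a$, then $\sigma=1+x$ gives $a\in xN$, whence $c(1+x^2)=0$.

Choose a complete discretely valued field $K_0\supset\mu_p$, of characteristic 0 and residue characteristic $p$, that has an unramified extension $K_0'$ with group $\Delta$. Let $k_0'/k_0$ be the residue extension. The group $G=\mathrm{Hom}(N,\mu_p)$ is unramified of order $p^3$. The exact sequence
$$0\to\widehat E\to\mathbb Z[\Delta]\to N\to0$$
defines a torus $E$ over $\mathcal O_{K_0}$ and a $G$-torsor $R_{K_0'/K_0}\mathbb G_m\to E_{K_0}$. Let $K$ be the completion of $K_0(E)$ along the special fibre, so that $k=k_0(E)$. Let $X$ be the resulting torsor over $K$.

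By 8.1, cup product with $c$ is an invariant of R-equivalence. Up to sign, $X\cup c$ is the image of the nonzero class $\partial c$ under
$$H^2(\Delta,\widehat E)\to\mathrm{Br}\,\mathcal O_K\subset\mathrm{Br}\,K.$$
Its reduction in $\mathrm{Br}\,k$ is nonzero. Indeed, $E_{k_0'}$ has trivial Picard group and unit group $k_0'^*\oplus\widehat E$, so $H^2(\Delta,\widehat E)$ injects into $\mathrm{Br}\,E_{k_0}\subset\mathrm{Br}\,k$.

Hence $X\not\sim1$, whereas $G_k$ is R-trivial by 2.3(i). ∎
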